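\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Polyharmonic functions of infinite order]{Short proofs of the extension theorems for polyharmonic functions of infinite order on annular regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the two main results of Kounchev and Render on polyharmonic functions of infinite order and type $\tau$ on an annular region $A(r_0,r_1)$. The first result, the analytic extension of the Fourier-Laplace coefficients, follows from the usual estimate of an iterated integral. The second result, the Laurent type decomposition on the Lie annulus, follows from Green's formula and the factorization of a quadratic polynomial, in odd and even dimension at once. The proofs replace the radius $1/(2\tau)$ in these results by $1/\tau-r_0$, which cannot be increased in general.
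\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta$ be the Laplace operator in $\R^d$. The solutions of $\Delta^pf=0$ are the polyharmonic functions of order $p$. A larger class, going back to Aronszajn \cite{Aron}, arises when one only restricts the growth of $\Delta^pf$ in $p$ (see \cite{ACL}, \cite{Avan}). A smooth complex-valued function $f$ on a domain is \emph{polyharmonic of infinite order and type} $\tau\ge0$ if every compact subset $K$ and every $\sigma>\tau$ admit a constant $C$ with
\begin{equation}\label{type}
\max_K|\Delta^pf|\le C\,(2p)!\,\sigma^{2p}\qquad(p=0,1,\dots).
\end{equation}

Kounchev and Render \cite{KR} proved two extension theorems for such functions on
\[
A(r_0,r_1)=\{x\in\R^d;\ r_0<|x|<r_1\},\qquad 0\le r_0<r_1\le\infty .
\]
To state them, choose a basis $Y_{k,1},\dots,Y_{k,a_k}$ of the homogeneous harmonic polynomials of degree $k$, orthonormal on the unit sphere. The \emph{Fourier-Laplace coefficients} of $f$ are
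\begin{equation}\label{coeff}
f_{k,l}(r)=\int_{\mathbb S^{d-1}}f(r\theta)\overline{Y_{k,l}(\theta)}\,d\theta .
\end{equation}

Their \textbf{first main result} says that for $\tau=0$ each $f_{k,l}$ extends analytically to $\C_-:=\C\setminus(-\infty,0]$. For arbitrary $\tau$, it expands $f_{k,l}(e^v)$ in a generalized Taylor series on an explicit disc. For odd $d$ and $\tau<1/(2r_0)$, it gives $f_{k,l}(r)=r^kP(r^2)+r^{2-d-k}Q(r^2)$ with power series converging for $|r|<1/(2\tau)$. These are Theorems 20 and 23 of \cite{KR}, and they are contained in Theorems \ref{ThmDisc} and \ref{ThmOdd} below.

For $z\in\C^d$ put $q(z)=z_1^2+\dots+z_d^2$, let $|z|$ be the euclidean norm, and let
\[
L_\pm(z)=\Bigl(|z|^2\pm\sqrt{|z|^4-|q(z)|^2}\Bigr)^{1/2}.
\]
The set $\{L_+<b\}$ is the \emph{Lie ball}. The \emph{Lie annulus} and the \emph{cut Lie annulus} are
\[
\widetilde A(a,b)=\{z;\ a<L_-(z),\ L_+(z)<b\},\qquad
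\widetilde A_-(a,b)=\widetilde A(a,b)\cap q^{-1}(\C_-).
\]
The \textbf{second main result} of \cite{KR} says that for $\tau<1/(2r_1)$ the function $f$ extends to $\widetilde A_-(r_0,r_1)$ in the form $f_1+q^{(2-d)/2}f_2$. Here $f_1$ is analytic on $\{L_+<r_1\}$, and $f_2$ is analytic on $\widetilde A(r_0,1/(2\tau))$, with the cut if $d$ is even. These are Theorems 25 and 26 of \cite{KR}; for even $d$ part of the proof is left there to the reader. Both are contained in Theorem \ref{ThmLaurent} below. The formula for the extension as a Fourier-Laplace series is recovered in Theorem \ref{ThmSeries}.

The proofs in \cite{KR}, the only ones known to us, substitute $r=e^v$. This leads to differential operators with constant coefficients but unbounded exponents, which require special estimates for fundamental functions, for derivatives of odd order and for partial fractions. The second result is then obtained by summing over $k$, with bounds uniform in $k$. None of these estimates is needed here. For the first result we keep the Taylor series of \cite{KR} but write it in the variable $r$. Then only two exponents occur, and the series is estimated like an ordinary Taylor series. The second result is proved independently of the first, in the way Laurent's theorem is proved: $f_1$ is an integral over an outer sphere and $f_2$ is an integral over an inner sphere.

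The tools are classical. Taylor formulas with weighted iterated integrals go back at least to Widder \cite{Widder}; see \cite{Fage} for expansions relative to a differential operator and \cite{SS} for the Bessel operator. Series of Green boundary integrals are the basis of Aronszajn's theory of harmonicity hulls \cite{Aron}, \cite{ACL}. Lemma \ref{LemRoots} is a form of the known description of the hull of an annular region \cite[p.~95]{Avan}. The Laurent decomposition of harmonic functions can be found in \cite{ABR}. We prove what we need of these tools, and quote only textbook facts.

Section 2 contains a gradient estimate and an example. Sections 3 and 4 prove the first result. Section 5, which can be read directly after Section 2, proves the second, and Section 6 derives the series for the extension.

We always assume $d\ge2$ and put $1/0=\infty$. Powers and logarithms on $\C_-$ are principal values. The letter $f$ denotes a polyharmonic function of infinite order and type $\tau$ on $A(r_0,r_1)$.

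\section{A basic estimate and an example}

\begin{lemma}\label{LemGrad}
For every compact $K\subset A(r_0,r_1)$ and $\sigma>\tau$ there is a constant $C$ such that $|\Delta^pf|+|\nabla\Delta^pf|\le C(2p)!\,\sigma^{2p}$ on $K$ for all $p$.
\end{lemma}

\begin{proof}
A smooth function $g$ on a closed cube with center $x$ and side $2\delta$ satisfies
\[
|\partial_jg(x)|\le\frac d\delta\max|g|+\frac\delta2\max|\Delta g|
\]
(see \cite[Section 3.4]{GT}). Apply this to $g=\Delta^pf$ with a fixed small $\delta$. Then use (\ref{type}) on a compact neighborhood of $K$, with a number in $(\tau,\sigma)$ in place of $\sigma$, to absorb the factor $(2p+1)(2p+2)$.
\end{proof}

\begin{example}\label{Ex}
Let $d=3$, $c>0$, $r=|x|$ and
\[
f(x)=\frac1{r(r+c)}=-\frac1{c^2-r^2}+\frac1r\cdot\frac c{c^2-r^2}.
\]
Since $\Delta(g(r)/r)=g''(r)/r$, we have $\Delta^pf=(2p)!\,r^{-1}(r+c)^{-2p-1}$. So $f$ is of type $\tau=1/(r_0+c)$ on $A(r_0,r_1)$, and $1/\tau-r_0=c$.
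\end{example}

\section{Analytic extensions of the coefficients}

In polar coordinates $\Delta=\partial_r^2+(d-1)r^{-1}\partial_r+r^{-2}\Lambda$, where the spherical Laplacian $\Lambda$ is symmetric and $\Lambda Y_{k,l}=-k(k+d-2)Y_{k,l}$. Hence $\Delta$ acts on the coefficient $f_{k,l}$ as
\[
\frac{d^2}{dr^2}+\frac{d-1}r\frac d{dr}-\frac{k(k+d-2)}{r^2}
=\Bigl(\frac d{dr}+\frac{k+d-1}r\Bigr)\Bigl(\frac d{dr}-\frac kr\Bigr).
\]
This is the familiar factorization behind the recurrences for Bessel functions. Fix $k$ and $l$. Let $\kappa_n=k$ for even $n$ and $\kappa_n=1-d-k$ for odd $n$, and put
\[
B_n=\frac d{dr}-\frac{\kappa_n}r,\qquad g_0=f_{k,l},\qquad g_{n+1}=B_ng_n .
\]
Then $g_{2p}=(\Delta^pf)_{k,l}$ and $g_{2p+1}=g_{2p}'-kg_{2p}/r$. By Lemma \ref{LemGrad}, for each $\sigma>\tau$ and each compact subinterval of $(r_0,r_1)$ we have there
\begin{equation}\label{gn}
|g_n|\le C\,n!\,\sigma^n\qquad(n=0,1,\dots).
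\end{equation}

Fix $\rho\in(r_0,r_1)$, and define
\[
e_n(r)=(r/\rho)^{\kappa_n},\qquad
J_ng(r)=\int_\rho^r(r/s)^{\kappa_n}g(s)\,ds,\qquad
\varphi_n=J_0\cdots J_{n-1}e_n ,
\]
with $\varphi_0=e_0$. The operators $J_n$ act on continuous functions on $(r_0,r_1)$. They also act on analytic functions on the Riemann surface $X$ of the logarithm, so each $\varphi_n$ is analytic on $X$. Variation of constants gives $g_n=g_n(\rho)e_n+J_ng_{n+1}$, and iteration yields Taylor's formula
\begin{equation}\label{taylor}
f_{k,l}=\sum_{n=0}^{N-1}g_n(\rho)\varphi_n+J_0\cdots J_{N-1}g_N\qquad\text{on }(r_0,r_1).
\end{equation}
The length of a path in $X$ will mean the length of its projection to the punctured $r$-plane.

\begin{lemma}\label{LemPath}
Let $\gamma$ be a path of length $\ell$ from $\rho$ to $r$, lying in $(r_0,r_1)$ or in $X$ according to the domain of $g$. Put $M=\exp\bigl((k+d)\int_\gamma|ds|/|s|\bigr)$. Then
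\[
|J_0\cdots J_{n-1}g(r)|\le M\frac{\ell^n}{n!}\max_\gamma|g|,\qquad
|\varphi_n(r)|\le M^2\frac{\ell^n}{n!}.
\]
\end{lemma}

\begin{proof}
The iterated integral has the integrand $g(s_n)\prod_{j<n}(s_j/s_{j+1})^{\kappa_j}$, where $s_n,\dots,s_1,s_0=r$ follow each other along $\gamma$. Since $|\kappa_j|\le k+d$ and
\[
\sum_{j<n}\bigl|\log|s_j/s_{j+1}|\bigr|\le\int_\gamma\frac{|ds|}{|s|},
\]
the product has modulus at most $M$. The domain of integration has volume $\ell^n/n!$ with respect to arc length. This proves the first inequality. The second follows because $|e_n|\le M$ on $\gamma$.
\end{proof}

\begin{proposition}\label{PropPath}
Let $X_\rho\subset X$ be the domain reached from $\rho$ by paths of length less than $1/\tau$. The series
\begin{equation}\label{series}
\sum_{n=0}^\infty g_n(\rho)\varphi_n(r)
\end{equation}
converges absolutely and compactly on $X_\rho$. Its sum is $f_{k,l}(r)$ for all $r\in(r_0,r_1)$ with $|r-\rho|<1/\tau$.
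\end{proposition}

\begin{proof}
Take a path of length less than $1/\tau$ to a given point of $X_\rho$ and prolong it by short segments. We reach all nearby points by paths of length at most some $\ell<1/\tau$, with $M$ bounded. Choose $\sigma>\tau$ with $\sigma\ell<1$. By (\ref{gn}) and Lemma \ref{LemPath}, the $n$-th term of (\ref{series}) is $O((\sigma\ell)^n)$ uniformly at these points. For real $r$ as in the statement, the same estimates on the segment from $\rho$ to $r$ show that the remainder in (\ref{taylor}) is $O((\sigma|r-\rho|)^N)$ for every $\sigma>\tau$. So it tends to $0$.
\end{proof}

It remains to translate this into the notation of \cite{KR}. Put $\lambda_n=n+\kappa_n$, so that
\[
\lambda_{2j}=k+2j,\qquad\lambda_{2j+1}=2-d-k+2j,
\]
and let $D^{(n)}=\prod_{j<n}(d/dv-\lambda_j)$. The \emph{fundamental function} $\Phi_n$ is the solution of $D^{(n+1)}\Phi_n=0$ with $\Phi_n^{(j)}(0)=\delta_{jn}$ for $j\le n$. Equivalently, $D^{(j)}\Phi_n(0)=\delta_{jn}$ for $j\le n$.

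\begin{theorem}\label{ThmDisc}
Let $\widetilde f_{k,l}(v)=f_{k,l}(e^v)$ and $\rho=e^{v_0}\in(r_0,r_1)$. The series
\begin{equation}\label{vseries}
\sum_{n=0}^\infty D^{(n)}\widetilde f_{k,l}(v_0)\,\Phi_n(v-v_0)
\end{equation}
converges absolutely and compactly for $|v-v_0|<\log(1+1/(\rho\tau))$ to an analytic extension of $\widetilde f_{k,l}$. In particular, if $\tau=0$, then $\widetilde f_{k,l}$ is entire and $f_{k,l}$ extends analytically to $\C_-$.
\end{theorem}

\begin{proof}
With $r=e^v$ we have $(d/dv-\lambda_j)(r^jg)=r^{j+1}B_jg$, and therefore $D^{(j)}=r^jB_{j-1}\cdots B_0$. Thus $D^{(n)}\widetilde f_{k,l}(v_0)=\rho^ng_n(\rho)$. Since $B_jJ_jg=g$, $J_jg(\rho)=0$ and $B_ne_n=0$, we also have $D^{(n+1)}\varphi_n=0$, and $D^{(j)}\varphi_n=\rho^n\delta_{jn}$ at $r=\rho$ for $j\le n$. Hence $\varphi_n(e^v)=\rho^n\Phi_n(v-v_0)$, and (\ref{vseries}) equals (\ref{series}) term by term. The exponential function maps the segment from $v_0$ to $v$ onto a path of length at most $\rho(e^{|v-v_0|}-1)<1/\tau$, so Proposition \ref{PropPath} applies.
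\end{proof}

\section{Analytic extensions of the coefficients for odd dimension}

\begin{theorem}\label{ThmOdd}
Let $d$ be odd and $\tau<1/(2r_0)$, and put $R=1/\tau-r_0$, so that $R\ge1/(2\tau)$. There are power series $P_{k,l}$ and $Q_{k,l}$ with radius of convergence at least $R^2$ such that
\[
f_{k,l}(r)=r^kP_{k,l}(r^2)+r^{2-d-k}Q_{k,l}(r^2)\qquad\text{for }r_0<r<\min\{r_1,R\}.
\]
For $\tau=0$ both series are entire.
\end{theorem}

\begin{proof}
Let $r_0<\rho<\min\{r_1,1/(2\tau)\}$. Since $d$ is odd, the integers $\lambda_j$ are distinct. So $D^{(n+1)}\varphi_n=0$ shows that $\varphi_n$ is a linear combination of $r^{\lambda_0},\dots,r^{\lambda_n}$.

Every point of the punctured disc $0<|r|<1/\tau-\rho$ is reached from $\rho$ by a path of length less than $1/\tau$: take the segment, slightly bent if it meets $0$. By Proposition \ref{PropPath}, the series (\ref{series}) converges compactly on this punctured disc, and its sum equals $f_{k,l}$ for $r_0<r<\min\{r_1,1/\tau-\rho\}$. Laurent coefficients are continuous under compact convergence, so the Laurent series of the sum contains only the powers $r^{\lambda_j}$. By the identity theorem it does not depend on $\rho$. Let $\rho$ decrease to $r_0$, and separate even and odd $j$.
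\end{proof}

\section{Analytic extensions of polyharmonic functions to the Lie annulus}

The Lie ball is star-shaped, hence connected. The sets $\widetilde A(a,b)$ and $\widetilde A_-(a,b)$ are connected as well. Indeed, write a point of one of them as $z=e^{i\phi}(x+iy)$, with $2\phi=\arg q(z)\in(-\pi,\pi]$ and $x,y\in\R^d$. Then $x\perp y$ and $L_\pm(z)=|x|\pm|y|$. So the path $e^{it\phi}(x+ity)$, $0\le t\le1$, stays in the set and joins $z$ to the connected set $A(a,b)$. It follows that an analytic function on any of these domains is determined by its values on a nonempty open set of real points.

The next lemma decides which branches of $|x-y|$ can be continued to complex $x$.

\begin{lemma}\label{LemRoots}
Let $z\in\C^d$ and $0\ne y\in\R^d$. Then
\begin{enumerate}
\item[(i)] $|q(z-y)|\le(L_+(z)+|y|)^2$;
\item[(ii)] $q(z-y)\in\C_-$ if $|y|>L_+(z)$;
\item[(iii)] $q(z-y)/q(z)\in\C_-$ if $|y|<L_-(z)$.
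\end{enumerate}
\end{lemma}

\begin{proof}
Real rotations preserve $q$ and $L_\pm$, so we may take $y=(s,0,\dots,0)$ with $s>0$. Let $c^2=z_2^2+\dots+z_d^2$, $\xi=z_1+ic$ and $\eta=z_1-ic$. Then
\[
q(z-y)=(s-\xi)(s-\eta),\qquad \xi\eta=q(z).
\]
Moreover $|\xi\eta|=L_+L_-$ and
\[
|\xi|^2+|\eta|^2=2|z_1|^2+2|c|^2\le2|z|^2=L_+^2+L_-^2 .
\]
Hence $(t-L_-^2)(t-L_+^2)\le(t-|\xi|^2)(t-|\eta|^2)$ for $t\ge0$. Taking $t=|\xi|^2$ and $t=|\eta|^2$, we see that $|\xi|$ and $|\eta|$ lie in $[L_-,L_+]$. This gives (i). For (ii) and (iii) write, respectively,
\[
\frac{q(z-y)}{s^2}=\Bigl(1-\frac\xi s\Bigr)\Bigl(1-\frac\eta s\Bigr),\qquad
\frac{q(z-y)}{q(z)}=\Bigl(1-\frac s\xi\Bigr)\Bigl(1-\frac s\eta\Bigr).
\]
In each case both factors have positive real part, so their product lies in $\C_-$.
\end{proof}

We also need the size of the fundamental solutions of the powers of $\Delta$.

\begin{lemma}\label{LemE}
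There are functions
\[
E_p(x)=|x|^{2p+2-d}(\alpha_p+\beta_p\log|x|),\qquad p=0,1,\dots,
\]
such that $\Delta E_0$ is the Dirac measure and $\Delta E_p=E_{p-1}$ for $p\ge1$, as distributions. The numbers $(2p)!\,(|\alpha_p|+|\beta_p|)$ grow at most polynomially in $p$, and $\beta_p=0$ if $d$ is odd.
\end{lemma}

\begin{proof}
Let $E_0$ be the usual fundamental solution of $\Delta$, a multiple of $|x|^{2-d}$ or, if $d=2$, of $\log|x|$. For $p\ge1$ put $m=2p+2-d$. Away from $0$, the equation $\Delta E_p=E_{p-1}$ reads
\[
2pm\,\beta_p=\beta_{p-1},\qquad 2pm\,\alpha_p+(2p+m)\beta_p=\alpha_{p-1}.
\]
This determines $\alpha_p$ and $\beta_p$ unless $m=0$. In that case $d\ge4$ is even and $\beta_{p-1}=0$, and we take $\alpha_p=0$ and $\beta_p=\alpha_{p-1}/(2p)$. The equation holds across $0$ because $E_p$ and $\nabla E_p$ are $o(|x|^{1-d})$ there. Finally, $N_p=(2p)!\,(|\alpha_p|+|\beta_p|)$ satisfies $N_p\le(1+O(1/p))N_{p-1}$.
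\end{proof}

The following formula takes the place of Cauchy's formula for an annulus.

\begin{proposition}\label{PropGreen}
Let $\tau\le1/(2r_1)$. There are continuous functions $U(z,y)$ and $V(z,y)$ on
\begin{equation}\label{set}
\{(z,y)\in\C^d\times A(r_0,r_1);\ L_+(z)+|y|<1/\tau\},
\end{equation}
analytic in $z$ and with $V=0$ for odd $d$, such that the integrals
\begin{equation}\label{Is}
I_s(x)=\int_{|y|=s}\frac{U(x,y)+V(x,y)\log q(x-y)}{q(x-y)^{d/2}}\,dS(y)
\end{equation}
satisfy
\begin{equation}\label{green}
f(x)=I_b(x)-I_a(x)\qquad\text{for }x\in\R^d,\ r_0<a<|x|<b<r_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\partial_\nu$ be the radial derivative in $y$, and put
\begin{align*}
K_p(x,y)&=\Delta^pf(y)\,\partial_\nu E_p(x-y)-E_p(x-y)\,\partial_\nu\Delta^pf(y),\\
R_p(x)&=\int_{A(a,b)}E_p(x-y)\,\Delta^{p+1}f(y)\,dy,\qquad R_{-1}(x)=f(x).
\end{align*}
Green's formula on $A(a,b)$ states that
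\[
R_{p-1}(x)-R_p(x)=\int_{|y|=b}K_p\,dS-\int_{|y|=a}K_p\,dS\qquad(p\ge0).
\]
Since $|x-y|\le2b$, Lemma \ref{LemE} and (\ref{type}) give $R_p(x)=O((2b\sigma)^{2p})$ for every $\sigma>\tau$. As $2b\tau<1$, we get $R_p(x)\to0$. So the left sides sum to $f(x)$.

To sum the right sides, put $u=q(x-y)$. Then
\[
E_p(x-y)=u^{p+1-d/2}\bigl(\alpha_p+\tfrac12\beta_p\log u\bigr),\qquad
\partial_\nu u=2(y-x)\cdot y/|y| .
\]
Therefore
\[
K_p(x,y)=u^{p-d/2}\bigl(U_p(x,y)+V_p(x,y)\log u\bigr),
\]
where $U_p$ and $V_p$ are polynomials in $x$ of degree at most $2$, and $V_p=0$ for odd $d$. Their coefficients are continuous in $y$. By Lemmas \ref{LemGrad} and \ref{LemE} they are $O(\sigma^{2p})$ for every $\sigma>\tau$, locally uniformly in $y$. By Lemma \ref{LemRoots}(i), the series
\[
U(z,y)=\sum_{p=0}^\infty U_p(z,y)\,q(z-y)^p,\qquad
V(z,y)=\sum_{p=0}^\infty V_p(z,y)\,q(z-y)^p
\]
converge compactly on (\ref{set}). This set contains all real pairs $(x,y)$ occurring in (\ref{green}), so we may sum under the integral signs.
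\end{proof}

We can now prove the second main result. Note that $\tau\le1/(2r_1)$ implies $1/\tau-r_0\ge1/(2\tau)\ge r_1$.

\begin{theorem}\label{ThmLaurent}
Let $f$ be polyharmonic of infinite order and type $\tau\le1/(2r_1)$ on $A(r_0,r_1)$. There exist an analytic function $f_1$ on $\{L_+<r_1\}$ and an analytic function $f_2$ on
\[
\widetilde A(r_0,1/\tau-r_0)\ \text{ for odd }d,\qquad
\widetilde A_-(r_0,1/\tau-r_0)\ \text{ for even }d,
\]
such that
\[
F(z)=f_1(z)+q(z)^{(2-d)/2}f_2(z)
\]
is an analytic extension of $f$ to $\widetilde A_-(r_0,r_1)$.
\end{theorem}

\begin{proof}
Let $a,b\in(r_0,r_1)$.

1. If $L_+(z)<b=|y|$, then $(z,y)$ belongs to (\ref{set}), and $q(z-y)\in\C_-$ by Lemma \ref{LemRoots}(ii). So formula (\ref{Is}) itself extends $I_b$ analytically to $\{L_+<b\}$.

2. Put $w=q(z-y)/q(z)$. For real $z\in A(a,r_1)$, formula (\ref{Is}) gives
\begin{equation}\label{inner}
|z|^{d-2}I_a(z)=\frac1{q(z)}\int_{|y|=a}\frac{U(z,y)+V(z,y)\bigl(\log w+\log q(z)\bigr)}{w^{d/2}}\,dS(y).
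\end{equation}
If $z\in\widetilde A(a,1/\tau-a)$ and $|y|=a$, then $(z,y)$ belongs to (\ref{set}), and $w\in\C_-$ by Lemma \ref{LemRoots}(iii). So the right side of (\ref{inner}) is analytic on $\widetilde A_-(a,1/\tau-a)$. For odd $d$ we have $V=0$, and it is analytic on all of $\widetilde A(a,1/\tau-a)$.

3. Let $x\in A(r_0,r_1)$. By (\ref{green}), $I_b(x)$ is the same for all $b>|x|$, and $I_a(x)$ is the same for all $a<|x|$. The domains in Steps 1 and 2 are connected, and they increase to the domains in the theorem as $b\uparrow r_1$ and $a\downarrow r_0$. Hence the extensions of $I_b$ fit together to a function $f_1$, and those of $-|x|^{d-2}I_a$ fit together to a function $f_2$. By (\ref{green}), $f=f_1+|x|^{2-d}f_2$ on $A(r_0,r_1)$.
\end{proof}

\section{The Fourier-Laplace series of the extension}

In \cite{KR} the extension is constructed as a series. Once the extension is known to exist, that series converges by a standard argument for smooth actions of compact groups. For the Lie ball such a convergence result is \cite[Theorem 2]{KR2}.

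\begin{theorem}\label{ThmSeries}
In Theorem \ref{ThmLaurent}, each $f_{k,l}$ extends analytically to $\{\operatorname{Re}r>0,\ r_0<|r|<r_1\}$, and
\[
F(z)=\sum_{k=0}^\infty\sum_{l=1}^{a_k}f_{k,l}\bigl(q(z)^{1/2}\bigr)\,q(z)^{-k/2}\,Y_{k,l}(z).
\]
For odd $d$, with the power series of Theorem \ref{ThmOdd},
\[
f_1(z)=\sum_{k=0}^\infty\sum_{l=1}^{a_k}P_{k,l}(q(z))Y_{k,l}(z),\qquad
f_2(z)=\sum_{k=0}^\infty\sum_{l=1}^{a_k}\frac{Q_{k,l}(q(z))}{q(z)^k}Y_{k,l}(z).
\]
The series over $k$ converge absolutely and compactly on the domains of $F$, $f_1$ and $f_2$, respectively.
\end{theorem}

\begin{proof}
1. Let $G$ be one of $F,f_1,f_2$. Its domain is invariant under the real orthogonal group $O(d)$. The spaces of spherical harmonics of degree $k=0,1,\dots$ carry irreducible, pairwise inequivalent representations of $O(d)$, of dimension $a_k=O(k^{d-2})$ (see e.g.\ \cite{Vil}). Let $\chi_k$ be their characters and $dT$ the normalized Haar measure. The function
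\[
\Pi_kG(z)=a_k\int_{O(d)}\chi_k(T)\,G(Tz)\,dT
\]
is analytic. By Schur's orthogonality relations, on each real sphere about $0$ it is the component of $G$ of degree $k$.

The operator $\Lambda=\sum_{i<j}(z_i\partial_j-z_j\partial_i)^2$ extends the spherical Laplacian. Thus $\Pi_k\Lambda^dG=(-k(k+d-2))^d\,\Pi_kG$ on $A(r_0,r_1)$, and hence everywhere. Since $|\chi_k|\le a_k$, on each compact invariant set $K$ we obtain
\[
|\Pi_kG|\le a_k^2\,k^{-2d}\max_K|\Lambda^dG|=O(k^{-4})\qquad(k\ge1).
\]
So $\sum_k\Pi_kG$ converges absolutely and compactly. By completeness of the spherical harmonics its sum is $G$ on $A(r_0,r_1)$, and hence everywhere.

2. It remains to identify the terms. For complex $r$ and $\theta\in\mathbb S^{d-1}$ we have $L_\pm(r\theta)=|r|$ and $q(r\theta)=r^2$. So (\ref{coeff}), with $F$ in place of $f$, extends $f_{k,l}$ to the stated half annulus. This set contains $q(z)^{1/2}$ for $z\in\widetilde A_-(r_0,r_1)$, because $|q|=L_+L_-$.

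For odd $d$, the $(k,l)$-th coefficients $h_1,h_2$ of $f_1,f_2$ are likewise analytic for $r_0<|r|<r_1$. The substitution $\theta\mapsto-\theta$ gives $h_j(-r)=(-1)^kh_j(r)$. Since $f_{k,l}=h_1+r^{2-d}h_2$, comparison of even and odd parts with Theorem \ref{ThmOdd} yields $h_1=r^kP_{k,l}(r^2)$ and $h_2=r^{-k}Q_{k,l}(r^2)$.

In each of the three series the $k$-th term is therefore analytic and agrees with $\Pi_kG$ on $A(r_0,r_1)$. So it equals $\Pi_kG$.
\end{proof}

\begin{remark}
The radius $1/\tau-r_0$ in Theorems \ref{ThmOdd} and \ref{ThmLaurent} cannot be increased in general. Take Example \ref{Ex} with $r_1<\infty$ and $c\ge2r_1$. Then $\tau\le1/(2r_1)$ and $1/\tau-r_0=c$. The coefficient $f_{0,1}$ has a pole at $r=-c$, and Theorem \ref{ThmSeries} gives $f_2(z)=c/(c^2-q(z))$, which is singular on the real sphere of radius $c$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aron} N. Aronszajn, \emph{Sur les d\'ecompositions des fonctions analytiques uniformes et sur leurs applications}, Acta Math. 65 (1935), 1--156.

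\bibitem{ACL} N. Aronszajn, T. M. Creese and L. J. Lipkin, \emph{Polyharmonic Functions}, Clarendon Press, Oxford, 1983.

\bibitem{Avan} V. Avanissian, \emph{Cellule d'harmonicit\'e et prolongement analytique complexe}, Hermann, Paris, 1985.

\bibitem{ABR} S. Axler, P. Bourdon and W. Ramey, \emph{Harmonic Function Theory}, Springer, New York, 1992.

\bibitem{Fage} M. K. Fage, \emph{Integral representations of operator-analytic functions of one independent variable} (Russian), Tr. Mosk. Mat. Obs. 8 (1959), 3--48.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KR2} O. Kounchev and H. Render, \emph{Holomorphic continuation via Laplace-Fourier series}, arXiv:1111.2699.

\bibitem{KR} O. Kounchev and H. Render, \emph{Polyharmonic functions of infinite order on annular regions}, Tohoku Math. J. (2) 65 (2013), 199--229. Theorem numbers refer to arXiv:1207.5262.

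\bibitem{SS} E. L. Shishkina and S. M. Sitnik, \emph{On fractional powers of Bessel operators}, arXiv:1703.02232.

\bibitem{Vil} N. Ja. Vilenkin, \emph{Special Functions and the Theory of Group Representations}, Amer. Math. Soc., Providence, 1968.

\bibitem{Widder} D. V. Widder, \emph{A generalization of Taylor's series}, Trans. Amer. Math. Soc. 30 (1928), 126--154.

\end{thebibliography}
\end{document}
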